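\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tw}{\widetilde{\omega}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proofof}[1]{\medskip\noindent{\sc Proof of #1}}{\quad$\square$\medskip}

\title[Equations with Natural Growth]
{Global Estimates for Quasilinear and Hessian Equations with Natural Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove matching lower and upper pointwise bounds for the equation
\[ -\Delta_p u=\omega\,u^{p-1}+\mu \quad\text{in } \R^n,\qquad 1<p<n, \]
where $\omega$ and $\mu$ are arbitrary nonnegative measures. The only hypothesis on $\omega$ is that
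\[ \int |h|^p\,d\omega\le\lambda\int|\nabla h|^p\,dx \]
for some $\lambda<1$, and the threshold $1$ is sharp. In particular, the estimates of Jaye and Verbitsky for the fundamental solution hold without their smallness assumption. For general $\mu$ the exponent in the bounds depends nonlinearly on $\mu$, and the result is new even for small $\omega$. Bounds of the same form hold for $k$-Hessian equations.

The proof converts the nonlinear equation into a linear one, with a quasi-metric kernel that depends on the solution. A Cheeger inequality then allows us to apply the theorem of Frazier, Nazarov and Verbitsky on Neumann series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the pointwise size of positive solutions of
\begin{equation}\label{eq}
-\Delta_p u=\omega\,u^{p-1}+\mu \quad\text{in }\R^n,\qquad \inf_{\R^n}u=0,
\end{equation}
and of its fully nonlinear counterpart. Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $1<p<n$, and $\omega,\mu$ are nonnegative Radon measures with $\mu\ne0$. A \textit{solution} is a $p$-superharmonic function whose Riesz measure equals the right side. A \textit{supersolution} is a positive $p$-superharmonic function whose Riesz measure is at least the right side.

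If there is a supersolution, then the Hardy inequality
\begin{equation}\label{hardy}
\int_{\R^n}|h|^p\,d\omega\le\lambda\int_{\R^n}|\nabla h|^p\,dx,\qquad h\in C_0^\infty(\R^n),
\end{equation}
holds with $\lambda=1$; see \cite{JV1}. For $p=2$ and every $\lambda<1$, Frazier, Nazarov and Verbitsky \cite{FNV} showed that the Green's function of $-\Delta-\omega$ lies between $Ge^{cG_2/G}$ and $Ge^{CG_2/G}$. Here $G$ is the Newtonian kernel and $G_2$ is its second iterate with respect to $\omega$. By superposition, this describes the solution for every $\mu$. They pointed out that the known results for $p\neq2$ are less accurate and do not reach the correct constant in the hypothesis on the potential. We remove both shortcomings.

Put
\begin{equation}\label{param}
q=p-1,\qquad s=1/q,\qquad \gamma=n-p .
\end{equation}
The truncated Wolff and Riesz potentials of a measure $\sigma$ are
\[ \W^r\sigma(x)=\int_0^r\Big(\frac{\sigma(B(x,t))}{t^\gamma}\Big)^{s}\frac{dt}t,\qquad
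\I^r\sigma(x)=\int_0^r\frac{\sigma(B(x,t))}{t^\gamma}\,\frac{dt}t . \]
Balls are open, and the superscript is dropped when $r=\infty$. Write $\|\sigma\|=\sigma(\R^n)$ and
\[ \Psi_r(\sigma)=\int_{\R^n}(\W^r\sigma)^q\,d\omega . \]
This is the mass which one iteration of the equation produces from $\sigma$ at scales below $r$, so the ratio $\Psi_r(\sigma)/\|\sigma\|$ will take the place of $G_2/G$. For $\beta>0$ and the shell $S(x,r)=B(x,r)\setminus B(x,r/2)$, let
\begin{equation}\label{defM}
M_\beta(x,r)=\sup\Big\{\|\sigma\|\,e^{\beta\Psi_r(\sigma)/\|\sigma\|}:\ 0\le\sigma\le\mu|_{S(x,r)},\ \sigma\neq0\Big\},
\end{equation}
with $\sup\emptyset=0$. Summing over dyadic radii, we define
\begin{equation}\label{defPhi}
\Phi_\beta(x)=\sum_{r\in2^{\Z}}e^{\beta\W^r\omega(x)}\Big(\frac{M_\beta(x,r)}{r^\gamma}\Big)^{s}.
\end{equation}
Terms with $M_\beta=0$ are omitted, and at atoms of $\mu$ we put $\Phi_\beta=+\infty$.

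We can now state the principal result.

\begin{Thm}\label{main}
Let $1<p<n$. There is $c=c(n,p)>0$ such that every supersolution of \eqref{eq} satisfies $u\ge c\,\Phi_c$.

Suppose that \eqref{hardy} holds with $\lambda<1$. Then there is $C=C(n,p,\lambda)$ such that, whenever $\Phi_C\not\equiv+\infty$, equation \eqref{eq} has a solution with
\begin{equation}\label{mainest}
c\,\Phi_c(x)\le u(x)\le C\,\Phi_C(x),\qquad x\in\R^n .
\end{equation}
\end{Thm}

The second assertion is false for $\lambda=1$, even for bounded, compactly supported $\omega$ and $\mu$ (Remark \ref{critical}). As in the linear theory, the two sides of \eqref{mainest} differ in the constants in the exponents.

For $\omega=0$, estimate \eqref{mainest} is the theorem $u\approx\W\mu$ of Kilpel\"ainen and Mal\'y \cite{KM2}. If $u^{p-1}$ is replaced by a higher power, bilateral estimates go back to Phuc and Verbitsky \cite{PV}. For a lower power they are due to Cao and Verbitsky \cite{CV}, \cite{V2}.

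The borderline equation \eqref{eq} was studied by Jaye and Verbitsky, for a point mass in \cite{JV1} and for general $\mu$ in \cite{JV2}. These are the closest earlier works. Their upper bounds require that $\omega(E)\le C_0\operatorname{cap}_p(E)$ for all compact $E$, with a sufficiently small $C_0$, which amounts to \eqref{hardy} with small $\lambda$. In the bounds of \cite{JV2}, the measure $\mu$ is integrated against the exponential of a local potential of $\omega$. The examples in Remark \ref{examples} explain why, to make the bounds match for all data, we let the exponent in \eqref{defM} depend on $\mu$ as well.

The first application concerns the fundamental solution. The lower bound below, and the upper bound for small $\lambda$, were proved in \cite{JV1}.

\begin{Thm}\label{fund}
Let $1<p<n$, and suppose that \eqref{hardy} holds with $\lambda<1$. Equation \eqref{eq} with $\mu=\delta_y$ is solvable if and only if $\I^1\omega(y)<\infty$. In that case it has a solution such that, for $r=|x-y|>0$,
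\[ c\,r^{\frac{p-n}{p-1}}e^{c\W^r\omega(x)+c\,\I^r\omega(y)}\le u(x)\le
C\,r^{\frac{p-n}{p-1}}e^{C\W^r\omega(x)+C\,\I^r\omega(y)}, \]
where $c=c(n,p)>0$ and $C=C(n,p,\lambda)$.
\end{Thm}

The second application concerns the $k$-Hessian operator $F_k$, the $k$-th elementary symmetric function of the eigenvalues of the Hessian matrix. Call $u\ge0$ \textit{admissible} if $-u$ is $k$-convex in $\R^n$. Then $F_k[-u]$ is defined as a measure \cite{TW2}.

\begin{Thm}\label{hess}
Let $1\le k<n/2$, and define $\Phi_\beta$ with $q=k$, $s=1/k$, $\gamma=n-2k$. There is $c=c(n,k)>0$ such that every admissible $u$ with $F_k[-u]\ge\omega u^k+\mu$ satisfies $u\ge c\,\Phi_c$.

Suppose that, for some $\lambda<1$,
\begin{equation}\label{hesshardy}
\int h^{k+1}d\omega\le\lambda\int h\,dF_k[-h]
\end{equation}
for all admissible $h$ with $\inf h=0$. Then there is $C=C(n,k,\lambda)$ such that, whenever $\Phi_C\not\equiv+\infty$, the equation $F_k[-u]=\omega u^k+\mu$ has an admissible solution with $\inf u=0$ which satisfies \eqref{mainest}.
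\end{Thm}

Here too the case of a point mass, under a small capacity condition, is in \cite{JV1}. We work in the whole space only, and do not treat boundary behavior.

The obstacle to reaching $\lambda<1$ is that Wolff potentials describe solutions only up to a constant factor, and iteration raises this factor to arbitrarily high powers. We therefore linearize the Wolff potential at the Riesz measure of the solution itself. This yields an exact linear equation with a quasi-metric kernel. The norm of the corresponding operator is at most $1$ automatically. To make it strictly less than $1$ we need an isoperimetric inequality of Cheeger type, and such inequalities are insensitive to constant factors. We derive it from \eqref{hardy} and an approximate superposition principle (Lemma \ref{super}). The theorem of \cite{FNV} then applies, and an $L\log L$ maximal inequality eliminates the unknown solution from the resulting bound.

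Section \ref{proofs} contains the proof of Theorem \ref{main}. Theorems \ref{fund} and \ref{hess}, other consequences, and examples are in Section \ref{further}.

\section{Estimates for Equations with Natural Growth}\label{proofs}

We begin with two theorems on integral inequalities. In them $q>0$ and $0<\gamma<n$ are arbitrary, and $s=1/q$. The letters $c,C$ denote positive constants which depend only on $n,q,\gamma$ and the constant $A$ in the hypotheses, and $C_\eps$ may depend on $\eps\in(0,1)$ as well. We write $X\approx Y$ if $cY\le X\le CY$.

Given a Radon measure $\nu$ and a measure $0\le\sigma\le\nu$, let
\[ \sigma^*(y)=\sup_{t>0}\frac{\sigma(B(y,t))}{\nu(B(y,t))}\le1 \qquad (0/0=0). \]

\begin{Lemma}\label{maximal}
If $0\ne\sigma\le\nu$ is concentrated on a ball $B$, then
\[ \int_B\sigma^*\,d\nu\le C\|\sigma\|\Big(1+\log\frac{\nu(B)}{\|\sigma\|}\Big). \]
\end{Lemma}

\begin{proof}
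By the Besicovitch covering theorem, $\nu(\{\sigma^*>t\})\le C\|\sigma\|/t$. So the integral is at most $\int_0^1\min(\nu(B),C\|\sigma\|/t)\,dt$.
\end{proof}

We treat the lower estimate first. The comparison of two Wolff potentials through the centered maximal function is familiar from the theory of trace inequalities \cite{V1}.

\begin{Thm}\label{lower}
Suppose that a Radon measure $\nu$ and a Borel function $u$ satisfy $\nu\ge\mu+u^q\omega$ and $u\ge A^{-1}\W\nu$. Then $u\ge c\,\Phi_c$.
\end{Thm}

\begin{proof}
Fix $x$ with $u(x)<\infty$. Then $x$ is not an atom of $\mu$. Let $0\neq\sigma\le\mu|_{S(x,r)}$. The function $(\W^r\sigma)^q$ vanishes outside $B(x,2r)$ and is at most $\sigma^*(\W\nu)^q\le A^q\sigma^*u^q$. Hence $\Psi_r(\sigma)\le A^q\int_{B(x,2r)}\sigma^*d\nu$, and Lemma \ref{maximal} gives
\begin{equation}\label{Mlow}
M_c(x,r)\le e\,\nu(B(x,2r)).
\end{equation}

Put $\phi(t)=(\nu(B(x,t))/t^\gamma)^s$ and $h(r)=\int_r^\infty\phi(t)\,dt/t>0$. If $y\in B(x,r)$ and $t\ge r$, then $B(x,t)\subseteq B(y,2t)$. Therefore $u\ge ch(r)$ on $B(x,r)$, and $\nu\ge u^q\omega$ implies
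\[ \phi(r)\ge2c_1h(r)\Big(\frac{\omega(B(x,r))}{r^\gamma}\Big)^s \]
for some $c_1>0$. It follows that $\W^r\omega(x)<\infty$ and that, for a.e.\ $r$,
\[ -r\frac{d}{dr}\Big(h(r)e^{c_1\W^r\omega(x)}\Big)\ge\frac12\,e^{c_1\W^r\omega(x)}\phi(r). \]
Integrating, we obtain
\[ Au(x)\ge h(0)\ge\frac12\int_0^\infty e^{c_1\W^t\omega(x)}\phi(t)\,\frac{dt}t . \]
Split this integral into the intervals $[2r,4r]$, $r\in2^{\Z}$, and use \eqref{Mlow}.
\end{proof}

For the upper estimate we need one more hypothesis. It says that no part of the measure $u^q\omega$ can sustain itself: a fixed share of the potential on that part comes from the rest of $\nu$.

\begin{Thm}\label{upper}
Let $\nu=\mu+\zeta$ be a Radon measure, where $\zeta=u^q\omega$ and $u$ is a Borel function with
\[ A^{-1}\W\nu\le u\le A\W\nu,\qquad \int u\,d\zeta<\infty . \]
Suppose that, for every Borel set $E$,
\begin{equation}\label{iso}
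\int_Eu\,d\zeta\le A\int_E\W(\nu-\zeta|_E)\,d\zeta .
\end{equation}
Then $u(x)\le C\,\Phi_C(x)$ at every point where $u(x)<\infty$.
\end{Thm}

Here is the linear result that will be used. A symmetric measurable kernel $K$ with values in $(0,\infty]$ is \textit{quasi-metric} with constant $\kappa$ if
\[ 1/K(y,z)\le\kappa\,\big(1/K(y,\xi)+1/K(\xi,z)\big) \]
for all $y,z,\xi$. Given a $\sigma$-finite measure, let $T$ be the integral operator with kernel $K$, let $\|T\|$ be its norm on $L^2$, and let $K_j$ be the kernel of $T^j$.

\begin{Thm}[{\cite[Theorems 1.1 and 3.1]{FNV}}]\label{FNV}
If $K$ is quasi-metric with constant $\kappa$ and $\|T\|\le\rho<1$, then at all points
\[ \sum_{j\ge1}K_j\le Ke^{CK_2/K},\qquad \sum_{j\ge0}T^j1\le e^{CT1}, \]
where $C=C(\kappa,\rho)$.
\end{Thm}

Assume the hypotheses of Theorem \ref{upper}, and fix $x$ with $u(x)<\infty$. Since $\nu$ need not be doubling, we replace $\nu(B(y,t))$ by its majorant
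\[ N(y,t)=\sup_{\tau\ge t}\,(t/\tau)^n\,\nu(B(y,\tau)). \]
It is positive. It is also finite, because $\W\nu(x)<\infty$ forces $\nu(B(x,\tau))=O(\tau^\gamma)$ as $\tau\to\infty$. Directly from the definition, for $L\ge1$,
\begin{equation}\label{Nreg}
\begin{gathered}
N(y,t)\le N(y,Lt)\le L^nN(y,t),\\
N(z,t)\le(1+|y-z|/t)^nN(y,t).
\end{gathered}
\end{equation}
Set
\begin{gather*}
v(y,t)=\Big(\frac{N(y,t)}{t^\gamma}\Big)^s,\qquad g(y,r)=\int_r^\infty v(y,t)\,\frac{dt}t,\\
\Gamma(y,r)=\int_r^\infty\frac{v(y,t)}{N(y,t)}\,\frac{dt}t .
\end{gather*}
We have $N(y,t)^s\le C\int_t^\infty(t/\tau)^{ns}\nu(B(y,\tau))^s\,d\tau/\tau$. Since $\gamma<n$, Fubini's theorem shows that
\[ g(y,r)\approx\int_r^\infty\Big(\frac{\nu(B(y,t))}{t^\gamma}\Big)^s\frac{dt}t , \]
which is finite for $r>0$. Together with \eqref{Nreg} this gives
\begin{equation}\label{gu}
g(y,0)\approx u(y),\qquad u\ge c\,g(y,r)\ \text{ on }B(y,r).
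\end{equation}
It also follows from \eqref{Nreg} that
\begin{equation}\label{Gam}
\Gamma(y,r)\le\frac{g(y,r)}{N(y,r)},\qquad
\Gamma(y,2r)\approx\Gamma(y,r)\approx\Gamma(z,r)\ \text{ if }|y-z|\le r .
\end{equation}

The linearized kernel is
\[ K(y,z)=\Gamma(y,|y-z|)+\Gamma(z,|y-z|), \]
and we write $K\sigma(y)=\int K(y,z)\,d\sigma(z)$. By \eqref{Gam}, $K(y,z)$ is comparable to each of its two terms.

\begin{Lemma}\label{kernel}
The kernel $K$ is quasi-metric with constant $C$. For $0\le\sigma\le\nu$,
\begin{equation}\label{WK}
K\sigma\le Cu,\qquad \W\sigma\le\eps u+C_\eps K\sigma .
\end{equation}
In particular $K\nu\approx u$ wherever $u<\infty$.
\end{Lemma}

\begin{proof}
Any point $\xi$ is at distance at least $|y-z|/2$ from one of $y,z$, say from $y$. Then $K(y,\xi)\le C\Gamma(y,|y-z|/2)\le CK(y,z)$, which proves the first statement.

Let $f(y,t)=\sigma(B(y,t))/N(y,t)\in[0,1]$. Then
\[ K\sigma(y)\approx\int_0^\infty vf\,\frac{dt}t,\qquad
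\W\sigma(y)=\int_0^\infty vf^s\,\frac{dt}t,\qquad u(y)\approx\int_0^\infty v\,\frac{dt}t . \]
So \eqref{WK} follows from $f\le1$ and $f^s\le\delta^s+f/\delta$, with $\delta$ small. For the last statement take $\sigma=\nu$ and $\eps=1/(2A)$.
\end{proof}

Put $w=K\nu$. Then $w\approx u$ at $x$ and $\zeta$-a.e. Define
\[ d\tw=w^{-1}d\zeta,\qquad TF(y)=\int K(y,z)F(z)\,d\tw(z). \]
With these definitions $w$ belongs to $L^2(\tw)$ and satisfies, at every point, the linear equation
\[ w=Tw+K\mu . \]
By \eqref{gu} and \eqref{Gam},
\begin{equation}\label{growth}
\tw(B(y,r))\le C\,\frac{N(y,r)}{g(y,r)}\le\frac C{\Gamma(y,r)} .
\end{equation}

The next lemma is proved by Cheeger's argument, in the form used for reversible Markov chains in \cite{LS}.

\begin{Lemma}\label{gap}
There is $\rho\in(0,1)$, depending only on $n,q,\gamma,A$, such that the norm of $T$ on $L^2(\tw)$ is at most $\rho^2$.
\end{Lemma}

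\begin{proof}
Insert \eqref{WK}, with $\sigma=\nu-\zeta|_E$ and $\eps=1/(2A)$, into \eqref{iso}. As $\int u\,d\zeta<\infty$, we obtain $\delta\in(0,1)$ such that, for every Borel set $E$,
\begin{equation}\label{cheeger}
\delta\int_Ew\,d\zeta\le\iint_{E\times E^c}K\,d\zeta\,d\zeta+\int_EK\mu\,d\zeta .
\end{equation}
Let $0\le F\in L^2(\tw)$ and $f=F/w$. Put $X=\int F^2d\tw=\int f^2w\,d\zeta$ and $Y=\int F\,TF\,d\tw$. Since $w=K\zeta+K\mu$, we have $Y\le X$ and
\[ X\pm Y=\frac12\iint\big(f(y)\pm f(z)\big)^2K(y,z)\,d\zeta(y)\,d\zeta(z)+\int f^2K\mu\,d\zeta . \]
Apply \eqref{cheeger} to $E=\{f^2>t\}$, integrate in $t$, and use the Cauchy--Schwarz inequality:
\begin{align*}
\delta X&\le\frac12\iint|f(y)^2-f(z)^2|\,K(y,z)\,d\zeta(y)\,d\zeta(z)+\int f^2K\mu\,d\zeta\\
&\le(X-Y)^{1/2}(X+Y)^{1/2}.
\end{align*}
Thus $Y\le(1-\delta^2)^{1/2}X$. This bounds $\|T\|$, because $K$ is positive and symmetric.
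\end{proof}

The exponents in Theorem \ref{FNV} will be expressed through
\[ V_r(y)=\int_{B(y,r)}K(y,z)\,d\tw(z). \]
This quantity depends on the unknown $u$. The point of (c) and (d) below is that the dependence can be confined to a logarithmic term with an arbitrarily small coefficient.

\begin{Lemma}\label{V}
The following estimates hold for $r>0$ and $0<\eps<1$.

\smallskip
{\rm(a)} $V_{2r}(y)\le V_r(y)+C$.

\smallskip
{\rm(b)} If $|y-z|=r$, then $K_2(y,z)\le CK(y,z)\big(1+V_r(y)+V_r(z)\big)$.

\smallskip
{\rm(c)} $\displaystyle V_r(x)\le C+\eps\log\frac{g(x,0)}{g(x,r)}+C_\eps\W^r\omega(x)$.

\smallskip
{\rm(d)} If $0\ne\sigma\le\mu|_{B(x,r)}$, then
\[ \frac1{\|\sigma\|}\int V_r\,d\sigma\le C+\eps\log\frac{\nu(B(x,2r))}{\|\sigma\|}+C_\eps\frac{\Psi_r(\sigma)}{\|\sigma\|}. \]
\end{Lemma}

\begin{proof}
(a) The difference $V_{2r}(y)-V_r(y)$ is at most $C\Gamma(y,r)\tw(B(y,2r))$. This is bounded by \eqref{Gam} and \eqref{growth}.

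(b) The quasi-metric property gives
\[ K(y,\xi)K(\xi,z)\le CK(y,z)\big(K(y,\xi)+K(\xi,z)\big). \]
So the points $\xi\in B(y,2r)$ contribute at most $CK(y,z)(V_{2r}(y)+V_{3r}(z))$ to $K_2(y,z)$, and (a) applies. For the other points, $K(\xi,z)\le CK(y,\xi)$. By \eqref{growth} their contribution is at most
\begin{align*}
C\int_{|\xi-y|\ge2r}\Gamma(y,|\xi-y|)^2\,d\tw(\xi)
&\le C\int_{2r}^\infty\Gamma(y,t)\,\tw(B(y,t))\,\frac{v(y,t)}{N(y,t)}\,\frac{dt}t\\
&\le C\Gamma(y,r)\le CK(y,z).
\end{align*}

For (c) and (d) we use the following consequence of Fubini's theorem, valid for any measure $\tau$:
\begin{equation}\label{fubini}
\int_{B(y,r)}K(y,z)\,d\tau(z)\le C\int_0^r\frac{v(y,t)}{N(y,t)}\,\tau(B(y,t))\,\frac{dt}t+C\Gamma(y,r)\,\tau(B(y,r)).
\end{equation}
It is enough to prove both estimates with $C\eps$ in place of $\eps$.

(c) Take $y=x$ and $\tau=\tw$ in \eqref{fubini}. The last term is bounded. Fix $t$, and let $B,N,v,g$ stand for $B(x,t)$, $N(x,t)$, $v(x,t)$, $g(x,t)$.

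Suppose first that $g^q\omega(B)\le\eps^{q+1}N$. The set $B\cap\{u\le g/\eps\}$ then has $\zeta$-measure at most $\eps N$, and $w\ge cg$ on it. The rest of $B$ has $\zeta$-measure at most $N$, and $w\ge cg/\eps$ holds $\zeta$-a.e.\ there. Hence $\tw(B)\le C\eps N/g$.

In the opposite case $v/g\le C_\eps(\omega(B)/t^\gamma)^s$, while $\tw(B)\le CN/g$ by \eqref{growth}. So in both cases
\[ \frac vN\,\tw(B)\le C\eps\,\frac vg+C_\eps\Big(\frac{\omega(B)}{t^\gamma}\Big)^s . \]
Since $v/g=-t\,\partial_t\log g$, integration gives (c).

(d) By symmetry,
\[ \int V_r\,d\sigma=\int_{B(x,2r)}\int_{B(y,r)}K(y,z)\,d\sigma(z)\,d\tw(y). \]
Apply \eqref{fubini} with $\tau=\sigma$. We have $\Gamma(y,r)\le C\Gamma(x,2r)$ for $y\in B(x,2r)$, so the last term contributes at most $C\|\sigma\|$, by \eqref{growth}. The first term contributes at most $C\int_{B(x,2r)}P\,d\zeta$, where
\[ P(y)=\frac1{g(y,0)}\int_0^rv(y,t)f(y,t)\,\frac{dt}t,\qquad f(y,t)=\frac{\sigma(B(y,t))}{N(y,t)} . \]
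Note that $\sigma^*>0$ everywhere and $f\le\sigma^*$. Hence $P\le\sigma^*$. Also $f\le\eps\sigma^*+\sigma^*(f/(\eps\sigma^*))^s$, and therefore
\[ P\le\eps\sigma^*+\sigma^*\,\frac{\W^r\sigma}{(\eps\sigma^*)^s\,g(\cdot,0)} . \]
At each point where $u$ is finite, either $P\le2\eps\sigma^*$ or the last fraction exceeds $\eps$. In the second case $P\le\sigma^*\le C_\eps(\W^r\sigma/u)^q$. Since $\zeta=u^q\omega\le\nu$, we get
\[ \int_{B(x,2r)}P\,d\zeta\le2\eps\int_{B(x,2r)}\sigma^*\,d\nu+C_\eps\Psi_r(\sigma). \]
Lemma \ref{maximal} completes the proof.
\end{proof}

\begin{proofof}{Theorem \ref{upper}.}
By Lemma \ref{gap}, Theorem \ref{FNV} applies to the measure $\rho^{-1}\tw$ and to its restrictions. Let $T_r$ be the operator with kernel $K$ and measure $\tw|_{B(x,r)}$. Using Lemma \ref{V}(b), we find a constant $\Lambda\ge1$ such that
\begin{equation}\label{lin1}
\sum_{j\ge1}\rho^{1-j}K_j(x,z)\le CK(x,z)\,e^{\Lambda V_{|x-z|}(x)+\Lambda V_{|x-z|}(z)},\qquad z\neq x,
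\end{equation}
and
\begin{equation}\label{lin2}
T_r^j1(x)\le\rho^je^{\Lambda V_r(x)},\qquad j\ge0 .
\end{equation}
Since $\W\nu(x)<\infty$, we have $\mu(\{x\})=0$. By \eqref{gu} we also have $\W^r\omega(x)<\infty$ for finite $r$.

\smallskip
\textit{Step 1: truncation of the kernel.} Let $0<R\le\infty$. Write $K=K'+K''$, where $K'(y,z)=K(y,z)$ if $|y-z|<R$ and $K'(y,z)=0$ otherwise. Let $T'$ be the operator on $L^2(\tw)$ with kernel $K'$. Then $w=K'\mu+K''\nu+T'w$. As $w\in L^2(\tw)$ and $\|T'\|<1$,
\begin{equation}\label{series}
w=\sum_{j\ge0}(T')^j(K'\mu+K''\nu)
\end{equation}
holds $\tw$-a.e. Substituting this into the term $T'w$ shows that \eqref{series} holds everywhere.

By \eqref{Nreg},
\[ K''\nu(y)\le Cg(y,R)\le C(1+|x-y|/R)^{ns}g(x,R). \]
A chain of $j\geq1$ steps of length less than $R$ which starts at $x$ stays in $B(x,jR)$. So \eqref{lin2} and Lemma \ref{V}(a) give
\[ (T')^jK''\nu(x)\le C(1+j)^C\rho^j\,e^{\Lambda V_R(x)}g(x,R),\qquad j\ge0 . \]
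For the same reason, the kernel of $(T')^j$ vanishes at $(x,z)$ unless $j>|x-z|/R$. The sum of these kernels over $j\ge1$ is therefore at most $\rho^{|x-z|/R-1}$ times the right side of \eqref{lin1}. By Lemma \ref{V}(a) again,
\[ \rho^{r/R}e^{\Lambda V_r(x)}\le Ce^{\Lambda V_{\min(r,R)}(x)},\qquad r>0. \]
Dividing $\R^n\setminus\{x\}$ into dyadic shells, we conclude that
\begin{equation}\label{step1}
\begin{split}
u(x)\le{}&Ce^{\Lambda V_R(x)}g(x,R)\\
&+C\sum_{r\in2^{\Z}}\Gamma(x,r)\,e^{\Lambda V_{\min(r,R)}(x)}\int_{S(x,r)}e^{\Lambda V_r}\,d\mu .
\end{split}
\end{equation}
The constants do not depend on $R$, and the first term is absent if $R=\infty$.

\smallskip
\textit{Step 2: the choice of $R$.} By Lemma \ref{V}(c) with $\eps=1/(2\Lambda)$, there is $C_1$ such that
\begin{equation}\label{Vx}
e^{\Lambda V_r(x)}\le C\Big(\frac{g(x,0)}{g(x,r)}\Big)^{1/2}e^{C_1\W^r\omega(x)} .
\end{equation}
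The function
\[ \eta(r)=\Big(\frac{g(x,r)}{g(x,0)}\Big)^{1/2}e^{C_1\W^r\omega(x)} \]
is continuous on $[0,\infty)$, and $\eta(0)=1$. By \eqref{Vx} and \eqref{gu}, the first term in \eqref{step1} is at most $C_2\eta(R)u(x)$, with $C_2\ge1$.

Let $R$ be the first point at which $\eta=1/(2C_2)$, or $R=\infty$ if there is none. The first term in \eqref{step1} can then be absorbed into the left side. For $r\le R$ we have $\eta(r)\ge1/(2C_2)$, so \eqref{Vx} gives $e^{\Lambda V_r(x)}\le Ce^{2C_1\W^r\omega(x)}$. Hence
\begin{equation}\label{step2}
u(x)\le C\sum_{r\in2^{\Z}}\Gamma(x,r)\,e^{2C_1\W^r\omega(x)}\int_{S(x,r)}e^{\Lambda V_r}\,d\mu .
\end{equation}

\smallskip
\textit{Step 3: the integral over a shell.} Put $\theta=1/(1+q)$. For $\ell\ge0$, let $\sigma$ be the restriction of $\mu$ to $S(x,r)\cap\{V_r\ge\ell\}$. If $\sigma\ne0$, apply Lemma \ref{V}(d) with $\eps=(1-\theta)/(2\Lambda)$, and set $\beta=2\Lambda C_\eps/\theta$. By the definition of $M_\beta$,
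\[ 2\Lambda\ell\le C+(1-\theta)\log\frac{\nu(B(x,2r))}{\|\sigma\|}+\theta\log\frac{M_\beta(x,r)}{\|\sigma\|} . \]
Consequently $\|\sigma\|\le Ce^{-2\Lambda\ell}N(x,r)^{1-\theta}M_\beta(x,r)^\theta$. Integrating this bound for the distribution function of $V_r$, we get
\begin{equation}\label{step3}
\int_{S(x,r)}e^{\Lambda V_r}\,d\mu\le CN(x,r)^{1-\theta}M_\beta(x,r)^\theta .
\end{equation}

\smallskip
\textit{Step 4: conclusion.} The function $N(x,t)=t^\gamma v(x,t)^q$ is nondecreasing in $t$, and $1-q\theta=\theta$. Therefore
\[ \Gamma(x,r)N(x,r)^{1-\theta}\le\int_r^\infty\frac{v(x,t)}{N(x,t)^\theta}\,\frac{dt}t
=\int_r^\infty v(x,t)^\theta\,t^{-\gamma\theta}\,\frac{dt}t . \]
Let
\[ \varphi_r=e^{2C_1\W^r\omega(x)/(1-\theta)}\big(M_\beta(x,r)/r^\gamma\big)^s, \]
and note that $s(1-\theta)=\theta$. From \eqref{step2}, \eqref{step3} and H\"older's inequality,
\[ u(x)\le C\sum_{r\in2^{\Z}}\int_r^\infty v(x,t)^\theta\varphi_r^{1-\theta}\Big(\frac rt\Big)^{\gamma\theta}\frac{dt}t
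\le C\,g(x,0)^\theta\Big(\sum_{r\in2^{\Z}}\varphi_r\Big)^{1-\theta}. \]
Since $g(x,0)\approx u(x)$ is positive and finite, $u(x)\le C\sum_r\varphi_r\le C\,\Phi_C(x)$.
\end{proofof}

We now return to the $p$-Laplacian and to the parameters \eqref{param}. We shall use three known facts.

\smallskip
(F1) If $u\ge0$ is $p$-superharmonic in $\R^n$ with Riesz measure $\nu$, then $A^{-1}\W\nu\le u\le A(\inf u+\W\nu)$, where $A=A(n,p)$ \cite{KM2}.

\smallskip
(F2) If $\W\nu\not\equiv+\infty$, then $\W\nu$ is finite a.e.\ and $\inf\W\nu=0$ \cite[Section 3]{CV}. This holds for all $q>0$ and $0<\gamma<n$.

\smallskip
(F3) A sequence of nonnegative $p$-superharmonic functions has a subsequence $u_j$ which converges a.e., either to $+\infty$ or to a $p$-superharmonic function $u$ \cite[Theorem 1.17]{KM1}. In the second case the Riesz measures converge weakly \cite{TW3}, and $u\le\liminf u_j$ everywhere.

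\smallskip
For the last inequality, note that the lower semicontinuous regularizations of $\inf_{j\ge m}u_j$ increase to a $p$-superharmonic function. It equals $u$ a.e., and hence everywhere \cite[Chapters 7 and 8]{HKM}.

Let $\dot W^{1,p}$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|\nabla h\|_p$. Its elements are taken quasicontinuous, and \eqref{hardy} extends to them. A measure $\sigma$ has \textit{finite energy} if it belongs to the dual space. In that case $-\Delta_ph=\sigma$ has a unique solution in $\dot W^{1,p}$, and we denote its $p$-superharmonic representative by $U\sigma$. The map $U$ preserves order, $U\sigma\approx\W\sigma$ by (F1), and $\int U\sigma\,d\sigma=\|\nabla U\sigma\|_p^p$.

If $b=U\tau$ and $\tau\neq0$, then for all $h\in\dot W^{1,p}$,
\begin{equation}\label{picone}
\int\frac{|h|^p}{b^{p-1}}\,d\tau\le\|\nabla h\|_p^p,\qquad
\int|h|^p\,\frac{|\nabla b|^p}{b^p}\,dx\le C\|\nabla h\|_p^p .
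\end{equation}
For $h\in C_0^\infty$ these standard inequalities follow by testing the equation with $|h|^pb^{1-p}$ and using Young's inequality. Fatou's lemma gives the general case.

The next lemma replaces the superposition principle. It is essential that the first constant on the right is close to $1$.

\begin{Lemma}\label{super}
If $\sigma$ and $\tau$ have finite energy and $0<\eps<1$, then
\[ \int U(\sigma+\tau)\,d\sigma\le(1+\eps)\int U\sigma\,d\sigma+C_\eps\int\W\tau\,d\sigma, \]
where $C_\eps$ depends only on $n,p,\eps$.
\end{Lemma}

\begin{proof}
We may assume that $\sigma,\tau\neq0$. Put $a=U\sigma$, $b=U\tau$, $u=U(\sigma+\tau)$ and $\E=\|\nabla a\|_p$. By (F1), $u\le C_0(a+b)$. Let $L\ge2C_0$ and $D_L=\{u>Lb\}$. Quasi-everywhere on $D_L$ we have $u\le2C_0a$, and so $L\le2C_0a/b$. Summing over dyadic $L\ge2C_0$ and applying \eqref{picone} with $h=a$, we find
\[ \sum_L\int_{D_L}|L\nabla b|^p\,dx\le C\int\frac{a^p}{b^p}\,|\nabla b|^p\,dx\le C\E^p . \]
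Similarly,
\[ \int_{D_L}u\,d\tau\le CL^{1-p}\int\frac{a^p}{b^{p-1}}\,d\tau\le CL^{1-p}\E^p . \]
Hence, given $\delta>0$, there is $L\le C(n,p,\delta)$ for which
\[ \|L\nabla b\|_{L^p(D_L)}\le\delta\E,\qquad \int_{D_L}u\,d\tau\le\delta\E^p . \]

Let $h=(u-Lb)_+\in\dot W^{1,p}$ and $X=\|\nabla u\|_{L^p(D_L)}/\E$. Testing the equation for $a$ with $h$ gives
\[ \int h\,d\sigma\le\E^{p-1}\|\nabla h\|_p\le(X+\delta)\E^p . \]
Testing the equation for $u$ with $h$ gives
\[ (X^p-\delta X^{p-1})\E^p\le\int h\,d\sigma+\int h\,d\tau\le(X+2\delta)\E^p . \]
If $X\ge1$, this implies $1\le3\delta+X^{1-p}$. Thus $X+\delta\le1+\eps$ when $\delta=\delta(p,\eps)$ is small enough. The lemma follows, since $u\le h+Lb$ and $b\le A\W\tau$.
\end{proof}

For a measure $\sigma$, let $\sigma^{(j)}$ be the convolution of $\sigma|_{B(0,j)}$ with a standard mollifier supported in $B(0,1/j)$. Then $\sigma^{(j)}(B(y,t))$ is at most $\sigma(B(y,2t))$ for $t\ge1/j$, and at most $C(jt)^n\sigma(B(y,2/j))$ for $t<1/j$. This and Fatou's lemma give
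\begin{equation}\label{moll}
\W\sigma^{(j)}\le C\W\sigma,\qquad \W\sigma\le\liminf_{j\to\infty}\W\sigma^{(j)} .
\end{equation}

\begin{Lemma}\label{weaklemma}
If \eqref{hardy} holds with $\lambda\le1$, then for every compactly supported finite measure $\sigma$,
\begin{equation}\label{weak}
\omega(\{\W\sigma>t\})\le Ct^{-q}\|\sigma\|,\qquad t>0 .
\end{equation}
In particular, $\omega(B(y,r))\le Cr^\gamma$.
\end{Lemma}

\begin{proof}
If $\sigma$ has finite energy, then $h=\min(U\sigma,t)$ satisfies $\|\nabla h\|_p^p=\int h\,d\sigma\le t\|\sigma\|$. So \eqref{weak} follows from \eqref{hardy} and (F1). For general $\sigma$ use \eqref{moll}. The last statement is the case $\sigma=\delta_y$.
\end{proof}

\begin{proofof}{Theorem \ref{main}.}
The lower bound is immediate from (F1) and Theorem \ref{lower}.

Assume \eqref{hardy} with $\lambda<1$. If $x$ is not an atom of $\mu$, then splitting balls into shells and summing a geometric series shows that
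\begin{equation}\label{shells}
\W\mu(x)\approx\sum_{r\in2^{\Z}}\big(\mu(S(x,r))/r^\gamma\big)^s .
\end{equation}
So, for any $\beta>0$,
\begin{equation}\label{finite}
\Phi_\beta(x)<\infty\quad\Longrightarrow\quad\W\mu(x)+\W^1\omega(x)<\infty .
\end{equation}
We may therefore assume that $\W\mu\not\equiv+\infty$. Apply \eqref{weak} to the restrictions of $\mu$ and $\omega$ to large balls. It shows that the increasing sets
\[ Z_i=B(0,i)\cap\{\W\mu+\W^1\omega\le i\} \]
cover $\R^n$ up to an $\omega$-null set.

We construct an increasing sequence of approximate solutions. Let $u_0=0$. Given $u_{i-1}$, put
\[ \zeta_i=\min(u_{i-1},i)^q\,\omega|_{Z_i},\qquad \nu_i=\mu+\zeta_i . \]
The measure $\zeta_i$ is finite, and it has finite energy by \eqref{hardy} and H\"older's inequality. Moreover, $\W\nu_i$ is bounded on $Z_i$ and finite a.e. By \eqref{moll}, $U(\zeta_i+\mu^{(j)})\le C\W\nu_i$. Using (F3), we let $u_i$ be the $p$-superharmonic limit of $U(\zeta_i+\mu^{(j)})$ along a subsequence of the indices $j$ that were used for $u_{i-1}$. Then
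\[ -\Delta_pu_i=\nu_i,\qquad u_i\approx\W\nu_i,\qquad \int u_i\,d\zeta_i<\infty . \]
Since $U$ preserves order and the subsequences are nested, induction shows that $\zeta_i$ and $u_i$ increase with $i$. Consequently $\zeta_i=u_i^q\omega_i$ for a measure $\omega_i\le\omega$.

We verify \eqref{iso} for $u_i$. Let $\sigma=\zeta_i|_E$ and $h=U\sigma$. Apply Lemma \ref{super} with $\tau=\zeta_i-\sigma+\mu^{(j)}$. By \eqref{moll}, $\W\tau\le C\W(\nu_i-\sigma)$. Letting $j\to\infty$, and using (F3) and Fatou's lemma, we get
\begin{equation}\label{almost}
\int u_i\,d\sigma\le(1+\eps)\int h\,d\sigma+C_\eps\int\W(\nu_i-\sigma)\,d\sigma .
\end{equation}
On the other hand, \eqref{hardy} says that $\int h^{q+1}d\omega\le\lambda\int h\,d\sigma$. By H\"older's inequality,
\[ \int h\,d\sigma=\int_Eh\,u_i^q\,d\omega_i\le\Big(\lambda\int h\,d\sigma\Big)^{\frac1{q+1}}\Big(\int u_i\,d\sigma\Big)^{\frac q{q+1}}, \]
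that is,
\begin{equation}\label{dual}
\int h\,d\sigma\le\lambda^s\int u_i\,d\sigma .
\end{equation}
Choose $\eps$ so that $(1+\eps)\lambda^s<1$. Then \eqref{almost} and \eqref{dual} yield \eqref{iso}, with a constant depending only on $n,p,\lambda$.

Now apply Theorem \ref{upper} to $u_i,\omega_i,\mu$. Since $\Phi_C$ increases with $\omega$, we obtain $u_i(x)\le C\,\Phi_C(x)$ wherever $u_i(x)<\infty$, with $C=C(n,p,\lambda)$. By \eqref{finite}, $u_i$ is finite wherever $\Phi_C$ is, so the inequality holds at all points.

If $\Phi_C\not\equiv+\infty$, the increasing limit $u=\lim u_i$ is $p$-superharmonic, and $u\le C\,\Phi_C$. By weak continuity and monotone convergence, its Riesz measure is $\nu=\mu+u^q\omega$. Finally, $u_i\le C\W\nu_i\le C\W\nu$, while $\W\nu\le Au$ by (F1). Hence $\inf u=0$ by (F2).
\end{proofof}

\begin{Rem}{\rm
No regularity of coefficients was used. Let $\mathbb A(x)$ be a bounded, measurable, symmetric, uniformly elliptic matrix. Read $|\nabla h|$ as $(\mathbb A\nabla h\cdot\nabla h)^{1/2}$ in \eqref{hardy} and in the proofs. Then the same argument gives Theorem \ref{main} for the operator $\operatorname{div}\big((\mathbb A\nabla u\cdot\nabla u)^{(p-2)/2}\mathbb A\nabla u\big)$, with constants that also depend on the ellipticity bounds.}
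\end{Rem}

\section{Further Results on Quasilinear and Hessian Equations}\label{further}

By Lemma \ref{weaklemma}, multiplying $r$ by a constant changes $\W^r\omega$ and $\I^r\omega$ by a bounded amount. We use this repeatedly.

\begin{proofof}{Theorem \ref{fund}.}
Let $\mu=\delta_y$ and $x\ne y$. The sum \eqref{defPhi} has a single term, for which $r/2\le|x-y|<r$. By homogeneity, $M_\beta(x,r)=e^{\beta\Psi_r(\delta_y)}$. Since
\[ \W^r\delta_y(z)=\frac1{\gamma s}\big(|z-y|^{-\gamma s}-r^{-\gamma s}\big)_+ , \]
we have
\[ c\int_{B(y,r/2)}\frac{d\omega(z)}{|z-y|^\gamma}\le\Psi_r(\delta_y)\le C\int_{B(y,r)}\frac{d\omega(z)}{|z-y|^\gamma} . \]
The last integral equals $\gamma\,\I^r\omega(y)+r^{-\gamma}\omega(B(y,r))$. Thus $1+\Psi_r(\delta_y)\approx1+\I^r\omega(y)$. As $\W^r\omega$ is finite a.e., $\Phi_\beta\not\equiv+\infty$ exactly when $\I^1\omega(y)<\infty$, whatever the value of $\beta$. It remains to apply Theorem \ref{main}.
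\end{proofof}

A minimal fundamental solution exists as soon as there is any fundamental solution \cite{JV1}. So the minimal one obeys both bounds of Theorem \ref{fund}.

Next we give a simpler upper bound in which no supremum appears. Let $P^r=\I^r\omega$ if $p\le2$, and $P^r=\W^r\omega$ if $p>2$.

\begin{Lemma}\label{simple}
If \eqref{hardy} holds with $\lambda\le1$, then
\[ M_\beta(x,r)\le\int_{S(x,r)}e^{C\beta(1+P^r)}\,d\mu,\qquad C=C(n,p). \]
\end{Lemma}

\begin{proof}
By Jensen's inequality, it suffices to show that $\Psi_r(\sigma)\le C\int(1+P^r)\,d\sigma$ for $\sigma$ as in \eqref{defM}.

If $q\le1$, the inclusion $\ell^1\subseteq\ell^s$, applied over dyadic radii, gives $(\W^r\sigma)^q\le C\,\I^{2r}\sigma$. Also $\int\I^{2r}\sigma\,d\omega=\int\I^{2r}\omega\,d\sigma$, which settles this case.

If $q>1$, then for $\omega$-a.e.\ $y$,
\[ (\W^r\sigma(y))^q=q\int_0^r\Big(\frac{\sigma(B(y,t))}{t^\gamma}\Big)^s(\W^t\sigma(y))^{q-1}\,\frac{dt}t . \]
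Fix $t$ and tile $\R^n$ by cubes $Q$ of side $t$. On $Q$ we have $\W^t\sigma\le\W(\sigma|_{3Q})$. So \eqref{weak} and Kolmogorov's inequality give
\[ \int_Q(\W^t\sigma)^{q-1}d\omega\le C\omega(Q)^s\sigma(3Q)^{1-s}. \]
The $\omega$-integral of the integrand at scale $t$ is therefore at most
\[ C\sum_Q\Big(\frac{\omega(Q)}{t^\gamma}\Big)^s\sigma(3Q)\le C\int\Big(\frac{\omega(B(z,Ct))}{t^\gamma}\Big)^sd\sigma(z). \]
Integration in $t$ finishes the proof.
\end{proof}

The following corollary gives an upper estimate of the kind found in \cite{JV2}, now for all $\lambda<1$. It also determines when the Kilpel\"ainen--Mal\'y estimate survives the perturbation unchanged.

\begin{Cor}\label{cor}
Suppose that \eqref{hardy} holds with $\lambda<1$. There is $C=C(n,p,\lambda)$ such that \eqref{eq} has a solution which satisfies
\[ u(x)\le C\sum_{r\in2^{\Z}}e^{C\W^r\omega(x)}\Big(\frac1{r^{n-p}}\int_{S(x,r)}e^{CP^r}d\mu\Big)^{\frac1{p-1}} \]
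off the atoms of $\mu$, provided that the right side is finite at one such point. Moreover, the following are equivalent:

\smallskip
{\rm(a)} for every $\mu$ with $\W\mu\not\equiv+\infty$ there is a solution $u\approx\W\mu$, with constants independent of $\mu$;

\smallskip
{\rm(b)} $\sup_{\R^n}(\W\omega+\I\omega)<\infty$.
\end{Cor}

\begin{proof}
The estimate follows from Theorem \ref{main} and Lemma \ref{simple}. Together with \eqref{shells} and (F1), it shows that (b) implies (a). Conversely, apply (a) to all point masses and use the lower bound in Theorem \ref{fund}, which holds for every solution. This bounds $\W^{|x-y|}\omega(x)+\I^{|x-y|}\omega(y)$ uniformly in $x\neq y$.
\end{proof}

\begin{Rem}\label{critical}{\rm
Theorem \ref{main} fails for $\lambda=1$. Let $\mu$ be Lebesgue measure on the unit ball, let $b=U\mu$, and let $\omega=b^{1-p}\mu$. By \eqref{picone}, inequality \eqref{hardy} holds with $\lambda=1$, and there is equality for $h=b$. The potentials $\W\omega$ and $\I\omega$ are bounded, so Lemma \ref{simple} shows that $\Phi_\beta$ is bounded for every $\beta$.

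If $u$ were a solution, it would be a positive solution of the homogeneous equation with potential $\omega+u^{1-p}\mu$. This potential would then satisfy \eqref{hardy} with constant $1$, by \cite{JV1}. The choice $h=b$ shows that it does not.}
\end{Rem}

\begin{Rem}\label{examples}{\rm
By Theorem \ref{fund}, a point mass at $z$ is amplified by the exponential of $\I^r\omega(z)$. Superposition would thus suggest replacing $M_\beta$ by $\int_{S(x,r)}e^{\beta\I^r\omega}d\mu$. Each of the two resulting bounds can fail, however small $\lambda$ is.

Let $p<2$. Take a Cantor measure $\omega$ with $\omega(B(z,t))\approx\eps\,t^\gamma/\log(1/t)$ for $z\in\operatorname{supp}\omega$ and $t<1/2$, and let $\mu=\omega$. Then $\I^r\omega=+\infty$ on the support of $\mu$. But $\W\omega\le C\eps^s$, because $s>1$. For small $\eps$, \eqref{picone} gives \eqref{hardy} with small $\lambda$. The iterates $u_i=U(\mu+u_{i-1}^q\omega)$, $u_0=0$, stay below $1$ and converge to a bounded solution.

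Now let $p\ge3$ be an integer, and write $x=(x',x'')\in\R^p\times\R^{n-p}$. Let
\[ d\omega=\eps\,\big(|x'|\log(1/|x'|)\big)^{-p}\,\chi_{B(0,1/2)}\,dx , \]
and let $\mu$ be $(n-p)$-dimensional Lebesgue measure on $\{x'=0\}\cap B(0,1)$. The critical Hardy inequality in the unit ball of $\R^p$, with a cut-off, gives \eqref{hardy} with $\lambda\le C\eps$. For $t<1/2$ we have $\omega(B(z,t))\le Ct^\gamma\log^{1-p}(1/t)$. So $\I\omega$ is bounded, and every point is the pole of a fundamental solution. However, $\W\mu\ge c\log(1/|x'|)$ on $B(0,1/2)$, whence $\int(\W\mu)^{p-1}d\omega=\infty$. By (F1), equation \eqref{eq} has no solution for this finite, compactly supported $\mu$.}
\end{Rem}

We finish with Hessian equations. Here $q=k$ and $\gamma=n-2k$. Estimate (F1) holds for admissible functions and their Hessian measures \cite{L}, \cite{PV}. Admissible functions are classically superharmonic, and the minimum and the sum of two of them are admissible. They are preserved by $L^1_{\rm loc}$ limits, under which Hessian measures converge weakly \cite{TW2}.

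Let $\W\nu\not\equiv+\infty$, and let $U_j\nu$ be the continuous solution of
\[ F_k[-h]=\nu^{(j)}\ \text{ in }B(0,3j),\qquad h=0\ \text{ on }\partial B(0,3j), \]
with $-h$ $k$-convex. Existence and the comparison principle for this problem are in \cite{TW1}. By \cite[Section 7]{PV} and \eqref{moll}, $U_j\nu\le C\W\nu$ with $C=C(n,k)$. Hence every subsequence of $U_j\nu$ has a further subsequence which converges in $L^1_{\rm loc}$ to an admissible $u$. This limit satisfies $F_k[-u]=\nu$ and $u\le\liminf U_j\nu$, so that $u\approx\W\nu$ and $\inf u=0$.

Since $F_k[f_1+f_2]\ge F_k[f_1]+F_k[f_2]$ for $k$-convex $f_1,f_2$, the comparison principle gives
\begin{equation}\label{subadd}
U_j\sigma\le U_j(\sigma+\tau)\le U_j\sigma+U_j\tau .
\end{equation}
This takes the place of Lemma \ref{super}.

\begin{proofof}{Theorem \ref{hess}.}
The lower bound follows from Theorem \ref{lower}.

Assume \eqref{hesshardy}. We first check \eqref{weak}. Let $\sigma$ be finite with compact support, and let $h\approx\W\sigma$ be admissible with $F_k[-h]=\sigma$. Put $\tau=F_k[-\min(h,t)]$. Then $\W\tau\le Ch\le C\W\sigma$. For large $|y|$ this gives
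\[ \big(\tau(B(0,|y|))/|y|^\gamma\big)^s\le C\big(\|\sigma\|/|y|^\gamma\big)^s, \]
so $\|\tau\|\le C\|\sigma\|$. Applying \eqref{hesshardy} to $\min(h,t)$, we get $t^{k+1}\omega(\{h>t\})\le Ct\|\sigma\|$. This proves \eqref{weak}.

Now define $Z_i,\zeta_i,\nu_i$ as in the proof of Theorem \ref{main}. Let $u_i$ be a limit of $U_j\nu_i$, again along nested subsequences. By the first inequality in \eqref{subadd}, the $u_i$ increase. As before, $\zeta_i=u_i^q\omega_i$ with $\omega_i\le\omega$, and $\int u_i\,d\zeta_i<\infty$.

Let $\sigma=\zeta_i|_E$. Pass to a further subsequence along which $U_j\sigma$ and $U_j(\nu_i-\sigma)$ converge, to $h$ and $h'$ respectively. The inequalities \eqref{subadd} pass to the limit a.e., and hence everywhere by superharmonicity:
\[ h\le u_i\le h+h'\le h+C\W(\nu_i-\sigma). \]
Thus \eqref{almost} holds with $\eps=0$ and $C$ in place of $C_\eps$. Since $F_k[-h]=\sigma$ and $\inf h=0$, hypothesis \eqref{hesshardy} and H\"older's inequality give \eqref{dual}. So \eqref{iso} holds with a constant depending only on $n,k,\lambda$.

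Theorem \ref{upper} and \eqref{finite} now yield $u_i\le C\,\Phi_C$. If $\Phi_C\not\equiv+\infty$, the increasing limit $u$ of the $u_i$ is admissible. It solves the equation by weak continuity and monotone convergence, and $\inf u=0$ by (F2), exactly as in the proof of Theorem \ref{main}.
\end{proofof}

The proofs of Theorem \ref{fund} and Corollary \ref{cor} used only (F1), \eqref{weak} and the bilateral estimate. Both results therefore hold for $F_k$ as well, under \eqref{hesshardy}, with $p-1$ and $n-p$ replaced by $k$ and $n-2k$, and with $P^r=\W^r\omega$.

\end{document}
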